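\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\allowdisplaybreaks

\title{\bf A Characterization of Maximum Nash Welfare \\Among All Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For indivisible goods and general additive utilities, the known characterizations of maximum Nash welfare (MNW) assume that the rule maximizes some welfare function.
We characterize MNW among all rules: up to tie-breaking, it is the only rule that is envy-free up to one good, consistent, and independent of uncontested goods.
No welfare function, Pareto optimality, scale invariance, or continuity is assumed.
\end{abstract}

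\section{Introduction} \label{sec:intro}

A basic task in \emph{fair division} is to choose a rule for allocating indivisible goods, such as the items of an estate, among agents who value them differently.
A leading candidate is the \emph{maximum Nash welfare (MNW)} rule, which maximizes the product of the agents' utilities.
\citet{CaragiannisKuMo19} proved that under additive utilities, its allocations are \emph{envy-free up to one good (EF1)} and \emph{Pareto optimal (PO)}.

Is there a reason to prefer MNW to the many other rules with these two properties?
\citet{Suksompong23} showed that no other \emph{additive welfarist} rule guarantees EF1.
\citet{YuenSu23} extended this to \emph{welfarist} rules, which maximize an increasing function of the utility vector, and \citet{CelineSuTe26} weakened EF1 to envy-freeness or proportionality up to any fixed number of goods.
These results identify the right welfare function, but they take for granted that one should be maximized.
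They therefore do not compare MNW with picking sequences, local search, or market-based procedures such as that of \citet{BarmanKrVa18}.
\citet{BrandlSuTe26} pointed out the challenge of finding axioms that single out MNW among all rules, and they found such axioms for binary utilities, where MNW coincides with leximin and many other rules.

In this paper, we give such a characterization for general additive utilities.
It combines EF1 with two axioms, neither of which concerns fairness.
The first is the classical axiom of \emph{consistency}: if some agents leave with their bundles, then applying the rule to the remaining agents and goods does not change their allocation.
The second is \emph{independence of uncontested goods (IUG)}: the goods that only one agent wants go to that agent, and they affect the rest of the allocation only through their total value to her.
With suitable tie-breaking, leximin and all additive welfarist rules satisfy both axioms.
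We show that every EF1 rule satisfying them maximizes Nash welfare on every profile.
To our knowledge, this is the first characterization of MNW on this domain that does not presuppose a welfare function.

The main step does not involve EF1.
Suppose that two agents dispute a single good, and that we award it to the agent whose utility it raises by the larger factor.
We prove that MNW is the only consistent way, up to tie-breaking, to extend this principle to all profiles without wasting goods.
Thus, consistency turns a comparison of two ratios into the global solution of an NP-hard optimization problem.\footnote{See \citet{Thomson11} for a survey of consistency.
It has been used to extend two-agent principles in apportionment \citep{BalinskiYo82} and bankruptcy \citep{AumannMa85}.
The closest precedent is the work of \citet{Lensberg87,Lensberg88}, who used it along with other axioms to characterize additively separable bargaining solutions and the Nash solution.
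In his model, a problem is a convex set of utility vectors.
Our rules may depend on the utilities for individual goods, and our feasible sets are finite.}

\section{Preliminaries}

A \emph{profile} specifies agents $N = \{1,\dots,n\}$, goods $G = \{g_1,\dots,g_m\}$, and a utility $u_i(g)\ge 0$ for each $i\in N$ and $g\in G$.
Utilities are additive, so $u_i(S) = \sum_{g\in S}u_i(g)$ for $S\subseteq G$.
An \emph{allocation} $A = (A_1,\dots,A_n)$ partitions $G$ among the agents.
It is \emph{EF1} if, whenever $A_j\ne\emptyset$, each agent~$i$ has $u_i(A_i)\ge u_i(A_j\setminus\{g\})$ for some $g\in A_j$.
A \emph{rule}~$F$ assigns an allocation $F(P)$ to every profile~$P$, with any number of agents and goods.
When we insert or delete agents or goods, we renumber them without changing their relative order.
A rule is thus a function of the utility matrix, and it may use the order of the rows and columns.

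The \emph{Nash welfare} of $A$ is $\prod_{i\in N}u_i(A_i)$, and we call $A$ \emph{optimal} if it maximizes this product.
A profile is \emph{positive-admitting} if the maximum is positive.
As in \citet{CaragiannisKuMo19}, an \emph{MNW allocation} gives positive utility to a largest possible set of agents and maximizes the product of the utilities of the agents in that set.
For positive-admitting profiles, these are exactly the optimal allocations.

Agent~$i$ \emph{values} good~$g$ if $u_i(g) > 0$.
A good is \emph{contested} if at least two agents value it, and \emph{private} to~$i$ if only $i$ values it.
The \emph{endowment}~$e_i$ of agent~$i$ is her total utility for her private goods.
Our two axioms are as follows.
\begin{itemize}
\item \emph{Consistency.} Let $A = F(P)$ and $\emptyset\ne N'\subseteq N$. On the \emph{reduced profile} with agents $N'$ and goods $\bigcup_{i\in N'}A_i$, the rule returns $(A_i)_{i\in N'}$.
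\item \emph{Independence of uncontested goods (IUG).} Every private good goes to the agent who values it. Moreover, if two profiles have the same agents, the same endowments, and the same list of contested goods with the same utilities, then the contested goods are allocated in the same way.
\end{itemize}

An allocation is \emph{non-wasteful} if each good valued by some agent goes to an agent who values it, and a rule is non-wasteful if all of its allocations are.
Optimal allocations of positive-admitting profiles are non-wasteful.
So is every consistent rule satisfying IUG: if $j$ received a good that $i$ values and $j$ does not, this good would be private to~$i$ in the reduced profile on $\{i,j\}$.

A \emph{contest} is a two-agent profile with exactly one contested good~$g$, and the agent who receives~$g$ \emph{beats} the other.
The \emph{claim} of agent~$i$ in the contest is the pair $(e_i,u_i(g))$.
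The \emph{index} of a claim $(a,x)$ is $a/x$.
Giving $g$ to an agent with the smaller index is optimal, since $(a+x)b\ge a(b+y)$ if and only if $a/x\le b/y$.

\section{The Result}

Our characterization is the following.

\begin{theorem}
\label{thm:main}
Every rule that satisfies EF1, consistency, and IUG returns an MNW allocation for every profile.
Conversely, ties can be broken so that MNW satisfies all three axioms.
\end{theorem}

We will deduce it from an extension theorem that uses neither EF1 nor IUG.

\begin{theorem}
\label{thm:extension}
Let $F$ be a consistent and non-wasteful rule under which every contest with unequal indices is won by the agent with the smaller index.
Then $F$ returns an MNW allocation for every profile in which each good is valued by some agent.
\end{theorem}

Until the proof of Theorem~\ref{thm:main}, we consider only profiles in which each good is valued by some agent.
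Under a non-wasteful rule, reduced profiles inherit this property.

We begin by comparing a profile~$P$ with the profile $P-g$ obtained by deleting a good~$g$.
Let $A = F(P)$ and $B = F(P-g)$.
The \emph{holding claim} of the agent~$j$ with $g\in A_j$ is $(u_j(A_j\setminus\{g\}),u_j(g))$.
The \emph{bidding claim} of an agent~$i$ who values~$g$ is $(u_i(B_i),u_i(g))$.
We call their indices the \emph{holding index} and the \emph{bidding index} for~$g$.

\begin{lemma}
\label{lem:outsider}
Let $F$ be consistent and non-wasteful, let $j$ receive $g$ in $F(P)$, and let $i$ be an agent who values~$g$, possibly $j$ herself.
Choose any claim and any position in the order for a new agent~$o$.
Then there is a contest in which $o$ beats $i$ and $i$ has her bidding claim, or a contest in which $j$ beats $o$ and $j$ has her holding claim.
\end{lemma}

\begin{proof}
Add $o$ to $P$, realizing her claim by a utility for~$g$ and, if needed, a new private good.
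She values nothing else.
If $o$ receives~$g$, then by consistency the other agents receive $F(P-g)$, and the reduced profile on $\{i,o\}$ is a contest of the first kind.
Otherwise, the other agents receive $F(P)$, and the reduced profile on $\{j,o\}$ is a contest of the second kind.
\end{proof}

The next lemma is the only place where we assume EF1.
As in the proof of \citet{Suksompong23}, we apply it to two agents with identical contested goods and small private goods.

\begin{lemma}
\label{lem:contest}
If $F$ satisfies EF1, consistency, and IUG, then every contest with unequal indices is won by the agent with the smaller index.
\end{lemma}

\begin{proof}
By IUG, the winner of a contest depends only on the two claims and the order of the two agents.
In the setting of Lemma~\ref{lem:outsider}, this has two consequences.
\begin{enumerate}[label=(\roman*)]
\item If $i$ with her bidding claim beats $o$, then so does $j$ with her holding claim.
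\item Agent~$j$ with her holding claim beats some agent who has the bidding claim of~$i$. If $i\ne j$, this agent can be taken to be~$i$.
\end{enumerate}
Statement~(i) is immediate.
For~(ii), give $o$ the bidding claim of~$i$, place her directly before or directly after~$i$, whichever makes $i$ beat her, and apply~(i).

\medskip
\noindent\emph{Step 1: Agent $p$ with claim $(a,x)$ beats agent $q$ with claim $(b,y)$, in either order, if $\lfloor a/x\rfloor < \lfloor b/y\rfloor$.}

First suppose that $\lfloor a/x\rfloor = s$ and $\lfloor b/y\rfloor = s+1$.
Let $E_m$ be the profile in which $p$ and $q$ have endowments $a-sx\in[0,x)$ and $b-(s+1)y\in[0,y)$, and there are $m$ contested goods, each worth $x$ to~$p$ and $y$ to~$q$.
By EF1, the numbers of contested goods that the two agents receive differ by at most one.
In particular, each receives $s+1$ in $E_{2s+2}$.

If $q$ receives $s+1$ contested goods in $E_{2s+1}$, the assertion follows from (ii) applied to $E_{2s+2}$.
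If $p$ receives $s+1$ in $E_{2s+3}$, it follows from (ii) applied to $E_{2s+3}$.
In the remaining case, $p$ receives $s+1$ in $E_{2s+1}$ and $s+2$ in $E_{2s+3}$.
Then (ii) applied to $E_{2s+3}$ shows that $p$ with claim $(a+x,x)$ beats $q$ with claim $(b,y)$.
In $E_{2s+2}$, agent~$p$ has bidding claim $(a+x,x)$ and holding claim $(a,x)$.
The assertion now follows from (i) with $i=j=p$, where $o$ has claim $(b,y)$ and is placed next to~$q$.

Larger gaps follow by inserting agents with intermediate indices, because beating is transitive.
Indeed, if three agents value a good and all other goods are private, then by consistency the recipient of this good beats both of the others.

\medskip
Together with (ii), Step~1 shows that for any good in any profile,
\begin{equation}
\label{eq:floor}
\lfloor\text{holding index}\rfloor \le \lfloor\text{any bidding index}\rfloor.
\end{equation}

\noindent\emph{Step 2: The smaller index always wins.}

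Suppose that $p$ with claim $(a,x)$ beats $q$ with claim $(b,y)$, although $a/x > b/y$.
Choose an integer $t\ge 0$ and numbers $\alpha,\beta > 0$ such that $a = (t+1)\alpha$ and $b = t\beta$, and such that $X := x/\alpha$ and $Y := y/\beta$ satisfy $Y\ge X+2$.
If $b > 0$, any large~$t$ works because $y/b > x/a$.
If $b = 0$, take $t = 0$ and a small~$\beta$.
The two indices are $(t+1)/X$ and $t/Y$.
We will show that $p$ still wins when $t$ is increased by one and $\alpha,\beta,x,y$ are kept fixed.
Repeating this makes the difference between the indices arbitrarily large, which contradicts Step~1.

Let $s = \lfloor t/Y\rfloor$.
Since $p$ wins, Step~1 gives
\[
s\le \frac{t}{Y} < \frac{t+1}{Y} < \frac{t+1}{X} < s+1.
\]
Let $g$ be a good worth $x$ to~$p$ and $y$ to~$q$, and let $h$ be worth $\alpha$ to~$p$ and $\beta$ to~$q$.
We keep the endowments $(t+1)\alpha$ and $t\beta$, and denote a profile by its list of contested goods.
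In the profile $(g)$, agent~$p$ receives~$g$.
We apply \eqref{eq:floor} to three further profiles.
\begin{itemize}
\item In $(g,h)$, the bidding index of $q$ for $h$ is~$t$.
The holding index would be at least $t+1$ if $p$ received~$h$, and $t+Y$ if $q$ received both goods.
So $p$ receives $g$ and $q$ receives~$h$.
\item In $(g,g)$, the bidding index of $q$ for $g$ is $t/Y < s+1$.
An agent with both copies would have holding index at least $s+1$, so each agent receives one.
\item In $(g,g,h)$, the bidding index of $q$ for $g$ is $(t+1)/Y < s+1$, so again each agent receives one copy of~$g$.
The bidding index of $p$ for $h$ is $t+1+X$, whereas $q$ would have holding index $t+Y\ge t+2+X$.
So $p$ receives~$h$.
\end{itemize}
Finally, apply (ii) to the copy of $g$ that $p$ receives in $(g,g,h)$.
It shows that $p$ with claim $((t+2)\alpha,x)$ beats $q$ with claim $((t+1)\beta,y)$, as desired.
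\end{proof}

We turn to Theorem~\ref{thm:extension}, and assume in the next four lemmas that $F$ satisfies its hypotheses.
For any good in any profile, we then have
\begin{equation}
\label{eq:index}
\text{holding index}\le\text{any bidding index}.
\end{equation}
Otherwise, a new agent whose index lies strictly between the two would contradict Lemma~\ref{lem:outsider}.

Our aim is to learn how $F$ responds when one agent changes her utilities.
We will put both versions of this agent in a single profile, along with a very valuable good that takes one of them out of the competition.
Accordingly, the next two lemmas concern a fixed profile in which some goods are designated as \emph{prizes} and all utilities for prizes are multiplied by a parameter~$M$.
The other goods are called \emph{ordinary}.

\begin{lemma}
\label{lem:prize}
The following statements hold for all sufficiently large~$M$.
\begin{enumerate}[label=(\alph*)]
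\item If $j$ receives exactly one prize and $i$ receives none, then $j$ receives no ordinary good that $i$ values.
\item If there are exactly two prizes, they are identical, and at least two agents value them, then no agent receives both.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), suppose that $j$ receives such a good~$g$, and pass to the reduced profile on $\{i,j\}$.
By non-wastefulness, $j$ values both $g$ and her prize, so her holding index for~$g$ is at least a positive constant times~$M$.
When $g$ is deleted, one of the two agents receives no prize, and her bidding index is bounded independently of~$M$.
This contradicts \eqref{eq:index}.

For~(b), suppose that $j$ receives both prizes, and pass to the reduced profile on $j$ and another agent who values them.
The holding index for a prize is at least~$1$.
When this prize is deleted, one of the two agents receives no prize, and her bidding index is $O(1/M)$.
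This again contradicts \eqref{eq:index}.
\end{proof}

\begin{lemma}
\label{lem:duel}
Consider two agents $p$ and $q$, a set $S$ of ordinary goods, and one prize, which is listed last and is worth $\ell_pM$ to~$p$ and $\ell_qM$ to~$q$, where $\ell_p,\ell_q > 0$.
If $u_p(S)/\ell_p > u_q(S)/\ell_q$, then $q$ receives the prize for all sufficiently large~$M$.
\end{lemma}

\begin{proof}
Write $w_p = u_p/\ell_p$ and $w_q = u_q/\ell_q$, and let $S^+ = \{g\in S : w_p(g) > w_q(g)\}$.
We first treat the special case $w_p(S^+) > w_q(S)$.
Append a second copy of the prize.
By Lemma~\ref{lem:prize}(b), each agent receives one copy, and this remains true if an ordinary good is deleted.
If $q$ received some $g\in S^+$, her holding index would be at least $M/w_q(g)$, while the bidding index of~$p$ is at most $(M+w_p(S))/w_p(g)$.
For large~$M$ this violates \eqref{eq:index}, so $p$ receives all of~$S^+$.
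Her holding index for her prize is therefore at least $w_p(S^+)/M$.
If $q$ did not receive the prize in the original profile, her bidding index for it would be at most $w_q(S)/M$, contrary to \eqref{eq:index}.
This settles the special case.

In general, let $T$ be the set of contested goods in~$S$.
Choose $c$ and $\varepsilon > 0$ such that $w_q(S) < c\le c+\varepsilon|T| < w_p(S)$ and $\varepsilon < w_p(g)$ for all $g\in T$.
Append a second copy of the prize, and add an agent~$r$ who has utility $M$ for each prize, $\varepsilon$ for each good in~$T$, and $c$ for a new private good listed first.
She values nothing else.
By Lemma~\ref{lem:prize}, exactly one of the three agents receives no prize, and this agent receives all of~$T$.

If this agent is~$q$, consider the reduced profile on $\{r,q\}$.
Since $c > w_q(S)$, the special case applies with $r$ in the role of~$p$ and gives the prize to~$q$, contradicting consistency.
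If this agent is~$r$, consider the reduced profile on $\{p,r\}$.
Since $w_p(S) > c+\varepsilon|T|$ and $w_p(g) > \varepsilon$ on~$T$, the special case applies with $r$ in the role of~$q$ and gives the prize to~$r$, again a contradiction.
Hence $q$ and $r$ receive the prizes.
The reduced profile on $\{p,q\}$ is then the original profile, and the lemma follows by consistency.
\end{proof}

We can now derive a multiplicative analogue of the weak monotonicity condition from mechanism design \citep{BikhchandaniChLa06}.
Fix a profile~$P$ and an agent~$i$, and let $H$ be the set of goods that are not private to~$i$.
An \emph{$i$-variant} of~$P$ is a profile~$P'$ obtained by changing the utilities of~$i$ on~$H$ and replacing her private goods by any others, possibly none.
We identify allocations of the two profiles if they agree on~$H$ and give $i$ her private goods outside~$H$.
Denoting her new utilities and endowment by $u_i'$ and $e_i'$, we write
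\[
v(S) = e_i+u_i(S\cap H) \quad\text{and}\quad v'(S) = e_i'+u_i'(S\cap H).
\]

\begin{lemma}
\label{lem:monotone}
Let $P'$ be an $i$-variant of $P$, and let $B = F(P)$ and $B' = F(P')$.
Then
\[
v'(B_i)\,v(B_i')\le v(B_i)\,v'(B_i').
\]
\end{lemma}

\begin{proof}
If the inequality fails, then $v'(B_i) > 0$, and any $\lambda$ slightly above $v(B_i)/v'(B_i)$ satisfies
\[
v(B_i)/\lambda < v'(B_i) \quad\text{and}\quad v'(B_i') < v(B_i')/\lambda.
\]
Starting from~$P$, insert next to~$i$ an agent~$i'$ who has the utilities $u_i'$ on~$H$ and her own copies of the private goods that $i$ has in~$P'$.
List the goods in an order compatible with both $P$ and~$P'$.
Append a prize worth $\lambda M$ to~$i$, $M$ to~$i'$, and $0$ to everyone else, where $M$ is large.
Each good in~$H$ is valued by an agent other than $i$ and~$i'$.
By Lemma~\ref{lem:prize}(a), the recipient of the prize thus receives only the prize and her private goods.

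If the recipient is~$i'$, then the reduced profile without her is~$P$, so $i$ receives~$B_i$.
In the reduced profile on $\{i,i'\}$, the ordinary goods are worth $v(B_i)$ to~$i$ and $v'(B_i)$ to~$i'$ in total.
Lemma~\ref{lem:duel} gives the prize to~$i$, contradicting consistency.
Likewise, if the recipient is~$i$, then the reduced profile without her is~$P'$, so $i'$ receives~$B_i'$, and Lemma~\ref{lem:duel} gives the prize to~$i'$.
Both cases are impossible.
\end{proof}

The following lemma passes from contests to global optimality.

\begin{lemma}
\label{lem:positive}
If all endowments in $P$ are positive, then $F(P)$ is optimal.
\end{lemma}

\begin{proof}
The \emph{size} of a profile is the number of pairs $(i,g)$ such that $g$ is contested and $i$ values~$g$.
Suppose that the lemma fails, and call a counterexample \emph{minimal} if it has the smallest possible size.
Let $P$ be any minimal counterexample, let $B = F(P)$, and let $A$ be any non-wasteful allocation with higher Nash welfare than~$B$.

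We claim that if $i$ values $g$ and $g\notin B_i$, then $g\in A_i$.
Suppose not.
For small $\varepsilon > 0$, form an $i$-variant~$P'$ by lowering her utility for~$g$ to~$0$, multiplying her utilities for the other goods outside~$B_i$ by $1-\varepsilon$, and lowering her endowment by~$\varepsilon^2$.
Consider the relative loss $1-v'(S)/v(S)$ on the bundles~$S$ that $i$ can receive in non-wasteful allocations of~$P$.
It equals $\varepsilon^2/v(S)$ if $S\subseteq B_i$, and it is at least a positive constant times~$\varepsilon$ otherwise.
For small~$\varepsilon$, it is therefore uniquely minimized at $S = B_i$.
Lemma~\ref{lem:monotone} implies that $i$ receives $B_i$ in $F(P')$, and consistency, applied to the other agents, yields $F(P') = B$.
Since $g$ is contested in~$P$, the profile $P'$ has smaller size, so $B$ is optimal in~$P'$.
But as $\varepsilon\to 0$, the Nash welfares of $A$ and~$B$ in~$P'$ tend to their values in~$P$.
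This contradiction proves the claim.

By the claim, each contested good is valued by exactly two agents, and $A$ is the \emph{opposite} of~$B$: it gives each contested good to the other agent who values it.
We have shown the following.
\begin{enumerate}[label=($*$)]
\item In every minimal counterexample, the opposite of the chosen allocation is the only non-wasteful allocation with higher Nash welfare.
\end{enumerate}
In particular, $A$ is the unique optimal allocation of~$P$.

If each agent valued at most one contested good, then $P$ would split into separate contests and isolated agents, and $B$ would be optimal by consistency.
So some agent~$i$ values two contested goods $g$ and~$h$.
Each of them lies in exactly one of $A_i$ and~$B_i$.
Slightly raise $u_i(g)$ if $g\in B_i$, and slightly lower it if $g\in A_i$.
This gives an $i$-variant~$P_0$ in which $A$ is still uniquely optimal and
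\begin{equation}
\label{eq:tilt}
v'(B_i)\,v(A_i) > v(B_i)\,v'(A_i).
\end{equation}

Next, we deform $P_0$ while keeping $v'(A_i)$ and $v'(B_i)$ fixed.
If $g$ and $h$ lie in the same one of $A_i$ and~$B_i$, we shift the utility of~$i$ from $g$ to~$h$.
Otherwise, we lower her utilities for $g$ and~$h$ and raise her endowment, all at the same rate.
We stop when her utility for $g$ or~$h$ reaches zero.
This gives a continuous family $(P_\tau)_{\tau\in[0,1]}$ of $i$-variants of~$P$ with positive endowments.
The profile $P_\tau$ has the same size as~$P$ for $\tau < 1$, and $P_1$ has smaller size.
All of them satisfy \eqref{eq:tilt}, so Lemma~\ref{lem:monotone} gives $F(P_\tau)\ne A$ for every~$\tau$.

The Nash welfares $W_A > W_B$ of $A$ and~$B$ are constant along the family.
Let $f(\tau)$ be the highest Nash welfare in~$P_\tau$ among the allocations other than $A$ and~$B$ that are non-wasteful in~$P$.
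Then $f$ is continuous and $f(0) < W_A$.
If $f(1) < W_A$, then $A$ is uniquely optimal in~$P_1$, so $P_1$ is a counterexample of smaller size, which is impossible.
Hence, there is some $\tau < 1$ with $W_B < f(\tau) < W_A$.
Now $A$ is uniquely optimal in~$P_\tau$, so $P_\tau$ is a minimal counterexample.
By~($*$), $A$ is the opposite of $F(P_\tau)$, which means that $F(P_\tau) = B$.
But then $f(\tau) > W_B$ contradicts~($*$).
\end{proof}

It remains to allow zero endowments.
Since $F$ is not assumed to be continuous in any sense, we cannot simply take a limit.

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We first show that $F(P)$ is optimal for every positive-admitting profile~$P$, by induction on the number~$d$ of agents with zero endowment.
Lemma~\ref{lem:positive} covers $d = 0$, so let $d\ge 1$.
We begin with a consequence of the induction hypothesis.
\begin{enumerate}[label=($\dagger$)]
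\item Let $Q$ be a positive-admitting profile with at most $d$ zero endowments, let $B = F(Q)$, and let $e_i = 0$. Then $u_i(B_i) > 0$, and each $g\in B_i$ goes to~$i$ in some optimal allocation of~$Q$.
\end{enumerate}
To see this, form an $i$-variant by giving $i$ the endowment~$\varepsilon^2$ and, if a good $g\in B_i$ is given, raising $u_i(g)$ by~$\varepsilon$.
By induction, $F$ returns an optimal allocation~$A$ of this variant.
For small $\varepsilon > 0$, the allocation~$A$ is also optimal in~$Q$, so $v(A_i) > 0$.
Lemma~\ref{lem:monotone} gives $0 < v'(B_i)v(A_i)\le v(B_i)v'(A_i)$, and hence $v(B_i) > 0$.
If $g\notin A_i$, the same inequality simplifies to $(\varepsilon+\varepsilon^2)v(A_i)\le\varepsilon^2v(B_i)$, which is false for small~$\varepsilon$.
This proves~($\dagger$).

Now let $P$ be positive-admitting with $d$ zero endowments, and suppose that $B = F(P)$ is not optimal.
By~($\dagger$), every agent has positive utility in~$B$.
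Fix $i$ with $e_i = 0$.
The induction hypothesis applies to the reduced profile without~$i$, so $B$ is best among the allocations in which $i$ receives exactly~$B_i$.
Thus, no optimal allocation gives her exactly~$B_i$.
Write $B_i = \{h_1,\dots,h_k\}$, and choose $W > u_i(B_i)$ such that no bundle has utility in $(u_i(B_i),W]$ for~$i$.

We enlarge $P$ with new agents who offer to exchange all of $B_i$ for copies.
For each $r\in\{1,\dots,k\}$, with subscripts taken modulo~$k$, add two agents $p_r$ and~$q_r$, each with a private good worth~$\delta$.
Also add a \emph{copy}~$h_r'$, a \emph{token}~$t_r$, and a prize~$z_r$.
Apart from the private goods, the only new positive utilities are the following:
\begin{itemize}
\item $p_r$ has utility $1$ for $h_r$, $\delta$ for $t_r$, and $M$ for $z_r$;
\item $q_r$ has utility $1$ for $h_r'$, $\delta$ for $t_{r-1}$, and $M$ for $z_r$;
\item $i$ has utility $u_i(h_r)$ for $h_r'$.
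\end{itemize}
We then raise $u_i(h_1')$ by~$\varepsilon$ and divide the utility of $q_1$ for~$z_1$ by $1+\varepsilon/W$.
Call the resulting profile~$K$.
Let $K'$ be obtained by the same construction from the profile consisting only of agent~$i$ and the goods~$B_i$.
Both $K$ and~$K'$ are positive-admitting with at most $d$ zero endowments, and $i$ has zero endowment in both.

We claim that $\delta,\varepsilon > 0$ can be chosen so that, for all large~$M$, agent~$i$ receives no copy in any optimal allocation of~$K$, and no good of~$B_i$ in any optimal allocation of~$K'$.
Consider non-wasteful allocations of either profile, and let $V$ be the optimal Nash welfare before the enlargement.
For each~$r$, one of $p_r$ and~$q_r$ receives~$z_r$; call the other one \emph{poor}.
Define the \emph{score} of an allocation as the limit, as $M\to\infty$, of its Nash welfare divided by~$M^k$.

First take $\varepsilon = 0$, so that the score is the product of the utilities of the original agents and the poor agents.
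The score $V(1+2\delta)^k$ is attained by making every $q_r$ poor, giving her $h_r'$ and~$t_{r-1}$, and allocating the original goods optimally.
If some poor agent does not receive her good of utility~$1$, the score is $O(\delta)$, and we fix $\delta$ so small that it is below~$V$.
Otherwise, the original agents receive at most one of $h_r$ and~$h_r'$ for each~$r$, so the product of their utilities is at most~$V$.
The maximum score is therefore $V(1+2\delta)^k$, and attaining it requires every poor agent to receive her token as well.
In particular, $p_r$ and $q_{r+1}$ cannot both be poor.
This leaves two types of maximizers.
\begin{enumerate}[label=(\Roman*)]
\item All agents $q_r$ are poor, and they receive all the copies.
\item All agents $p_r$ are poor, and they receive all of~$B_i$. Since the original agents attain the product~$V$, agent~$i$ receives all the copies, and replacing these by $B_i$ yields an optimal allocation~$A$ of the original goods with $A_i\supseteq B_i$.
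\end{enumerate}

Now fix $\varepsilon > 0$ so small that no other allocation becomes a maximizer.
The scores of type~(I) do not change, while those of type~(II) are multiplied by
\[
\frac{1+\varepsilon/u_i(A_i)}{1+\varepsilon/W}.
\]
In~$K$, we have $A_i\supsetneq B_i$ and $A$ is non-wasteful, so $u_i(A_i) > W$ and only type~(I) remains.
In~$K'$, a maximizer of type~(II) exists and has $u_i(A_i) = u_i(B_i) < W$, so only type~(II) remains.
For large~$M$, every optimal allocation maximizes the score, and the claim follows.

Consider $F(K)$ for large~$M$.
By~($\dagger$), agent~$i$ receives no copy, so each $q_r$ receives~$h_r'$.
Since $i$ values $h_r'$ and receives no prize, Lemma~\ref{lem:prize}(a) shows that $q_r$ does not receive~$z_r$.
Hence $p_r$ receives~$z_r$, and by the same lemma she does not receive~$h_r$.
The original agents therefore receive exactly the original goods, and by consistency $i$ receives~$B_i$.
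The reduced profile on $i$ and the new agents is then~$K'$, so $F(K')$ also gives $B_i$ to~$i$.
This contradicts ($\dagger$) for~$K'$ and completes the induction.

Finally, suppose that $P$ is not positive-admitting; we may assume that it has at least one good.
Let $N^+$ be the set of agents with positive utility in $F(P)$.
These agents receive all the goods and their reduced profile is positive-admitting, so $F(P)$ maximizes the product of their utilities.
A set of agents can all receive positive utility exactly when they can be matched to distinct goods that they value.
If a set larger than $N^+$ could be matched, then an augmenting path would yield a matching of $N^+\cup\{j\}$ for some $j\notin N^+$.
The reduced profile on $N^+\cup\{j\}$ would be positive-admitting, yet by consistency $F$ would give $j$ zero utility in it.
This is impossible, so $F(P)$ is an MNW allocation.
\end{proof}

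The characterization now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rule that satisfies the three axioms is non-wasteful, and by Lemma~\ref{lem:contest} it meets the hypotheses of Theorem~\ref{thm:extension}.
By IUG, deleting the goods that nobody values does not change the allocation of the other goods.
The rule therefore returns an MNW allocation for every profile.

For the converse, maximize the number of agents with positive utility, then maximize the product of the positive utilities, and break ties by taking the lexicographically smallest list of recipients of $g_1,\dots,g_m$.
This rule returns an MNW allocation, and every MNW allocation is EF1 \citep{CaragiannisKuMo19}.
It is consistent, because an allocation that it prefers in a reduced profile, combined with the other agents' bundles, would also be preferred in the full profile.
It gives each private good to the agent who values it, since doing so increases the number or the product.
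Given this, both quantities depend only on the endowments and the allocation of the contested goods, and the rule picks the lexicographically smallest best allocation of these goods.
Hence, it satisfies IUG.
\end{proof}

None of the three axioms can be dropped, as the following rules differ from MNW.
Giving each good to the first agent with the highest utility for it satisfies consistency and IUG.
Round-robin, in which the agents take turns in their given order and pick their first most valuable remaining good, satisfies EF1 and consistency.
Handing out the private goods to the agents who value them and running round-robin on the contested goods satisfies EF1 and IUG.

In contrast to the welfarist setting of \citet{CelineSuTe26}, EF1 also cannot be weakened to envy-freeness up to an arbitrary fixed number of goods.
Consider the rule that, among non-wasteful allocations, first minimizes the number of agents with utility exactly~$1$ and then proceeds as in the proof above.
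It satisfies consistency and IUG, and it differs from MNW when two agents have utility~$1$ for each of two goods.
Suppose that $i$ envies~$j$ even after any three goods are removed from~$A_j$.
For $t\in\{1,2,3\}$, let $T$ consist of the $t$ goods with the smallest ratios $u_j(g)/u_i(g)$ among the goods in~$A_j$ that $i$ values.
Then
\[
\frac{u_j(T)}{u_j(A_j)}\le\frac{u_i(T)}{u_i(A_j)} < \frac{u_i(T)}{u_i(A_i)+u_i(T)},
\]
so moving $T$ to~$i$ increases the number of positive utilities, or keeps it and increases their product.
For at least one choice of~$t$, neither agent ends up with utility~$1$, a contradiction.
This rule is therefore envy-free up to three goods.

Theorem~\ref{thm:main} implies that every rule with the three properties is PO on positive-admitting profiles.
Since maximizing Nash welfare is NP-hard \citep{Lee17}, it also implies that every polynomial-time EF1 rule violates consistency or IUG, unless $\mathrm{P} = \mathrm{NP}$.
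Unlike the welfarist characterizations, ours requires the number of agents to vary, although EF1 is needed only for two agents.
We leave open whether IUG can be replaced by PO.

\end{document}
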